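\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}
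\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Subadditivity of Kodaira dimensions]{Subadditivity of Kodaira dimensions in positive characteristic for fibers within two of abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Iitaka's inequality in characteristic $p$ over a base of general type, whenever the numerical dimension of a smooth model $F$ of the geometric generic fiber exceeds its Kodaira dimension by at most two. This covers all fibers with $\kappa(F)\ge\dim F-3$, in every dimension and for every $p$. The proof uses no minimal model theory. It combines a two-term Riemann--Roch formula with a Wronskian estimate and the finiteness of points of bounded height.

\emph{Keywords}: Kodaira dimension; positive characteristic; numerical dimension; restricted volume.

\emph{MSC}: 14E05; 14D06; 14G17.
\end{abstract}

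\maketitle

\section{Introduction}

Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed field $k$. A \emph{model} of $X$ is a normal projective variety with a birational morphism to $X$. We usually omit pullbacks of Cartier divisors from the notation, and write $D\preceq D'$ if $D'-D$ is pseudo-effective. Besides its Iitaka dimension $\kappa(L)$, a pseudo-effective $\Q$-Cartier divisor $L$ has a \emph{numerical dimension} (\cite{BDPP})
$$\nu(L)=\max\Big\{i \ \Big|\ \inf_{t>0}\ \sup_{M\preceq L+tA} M^i\cdot A^{n-i}>0\Big\}.$$
Here $A$ is ample and $M$ runs over the nef $\Q$-divisors on models of $X$. For nef $L$ this is the usual numerical dimension. One has $\kappa(L)\le\nu(L)$, and $\nu(L)=n$ exactly when $L$ is big. For smooth $X$ put $\kappa(X)=\kappa(K_X)$ and $\nu(X)=\nu(K_X)$. The abundance conjecture predicts that these two numbers agree.

By a \emph{fibration} we mean a morphism $f:X\to Y$ of normal projective varieties with $f_*\OO_X=\OO_Y$ and $0<\dim Y<\dim X$. Its generic and geometric generic fibers are $X_\eta$ and $X_{\bar\eta}$.

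In characteristic zero, Iitaka's conjecture $\kappa(X)\ge\kappa(Y)+\kappa(X_{\bar\eta})$ was proved by Viehweg \cite{Vi} for $Y$ of general type, and recently in full in \cite{OA}. In characteristic $p$ the fiber $X_{\bar\eta}$ can be singular, and the inequality fails if one uses its dualizing sheaf \cite{CEKZ}. The expected statement is the following (\cite[Conjecture 1.2]{Zh}).

\begin{Conjecture}[Weak subadditivity]\label{conj}
Let $f:X\to Y$ be a fibration of smooth varieties of dimensions $n$ and $m$ in characteristic $p>0$. Suppose that $X_{\bar\eta}$ is integral and birational to a smooth projective variety $F$. Then
$$WC_{n,m}:\quad \kappa(X)\ge\kappa(Y)+\kappa(F).$$
\end{Conjecture}

The closest earlier results are these:
\begin{itemize}
\item[(i)] $WC_{n,n-1}$, by Chen and Zhang \cite{CZ};
\item[(ii)] $WC_{3,m}$ for $p>5$, by Ejiri and Zhang \cite{EZ}, after \cite{BCZ,Ej1,Zh};
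\item[(iii)] the case where $Y$ is of general type and the fiber has a nonzero Frobenius stable canonical form, by Patakfalvi \cite{Pa2};
\item[(iv)] the case where $Y$ is of general type, $X_{\bar\eta}$ is $F$-pure and $K_X$ is $f$-semi-ample, by Ejiri \cite[Theorem 5.1]{Ej2}, after \cite{Pa1}.
\end{itemize}
The results in arbitrary dimension thus rest on a Frobenius stability or semi-ampleness assumption. We remove both, and allow abundance to fail on the fiber by two.

\begin{Theorem}\label{main}
Let $f:X\to Y$ and $F$ be as in Conjecture \ref{conj}. Assume that $\kappa(F)\ge0$ and
$$\nu(F)\le\kappa(F)+2.$$
Then every big $\Q$-divisor $H$ on $Y$ satisfies
$$\kappa(K_{X/Y}+f^*H)\ge\dim Y+\kappa(F).$$
In particular, $WC_{n,m}$ holds for $f$ if $Y$ is of general type.
\end{Theorem}

The hypothesis on $\nu(F)$ is often automatic.

\begin{Corollary}\label{cor}
In every characteristic $p>0$, $WC_{n,m}$ holds if $Y$ is of general type and $\kappa(F)\ge\dim F-3$. In particular it holds over such a base if $F$ is of general type, or if $n-m\le3$.
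\end{Corollary}

\begin{Remark}
We do not prove Conjecture \ref{conj} in full. Bases that are not of general type, and fibers with $\nu(F)\ge\kappa(F)+3$, are not treated; see Section \ref{remarks}.
\end{Remark}

\textbf{Strategy of the proof:} We first produce sections after an arbitrarily small ample twist, and then remove the twist in the direction of the fibers.

For a fibration $f:X\to Y$ of relative dimension $d$ and a Cartier divisor $L$, let $W_f(L)\subseteq H^0(X_\eta,L)$ be the $k(Y)$-span of $H^0(X,L)$. Call a $\Q$-Cartier divisor $N$ \emph{asymptotically generated over $Y$} if, for every ample $\Q$-divisor $A$, the subspace $W_f(m(N+A))$ has codimension $o(m^d)$ for divisible $m\to\infty$. Nef divisors have this property. The first step shows that the relative canonical divisor has it too.

\begin{Theorem}\label{pos}
Let $f:X\to Y$ be a fibration in characteristic $p>0$ such that $Y$ and $X_{\bar\eta}$ are smooth and $K_{X_{\bar\eta}}$ is pseudo-effective. Let $\KK$ be a Cartier divisor such that $\KK-K_{X/Y}$ is effective and vertical. Then $\KK$ is asymptotically generated over $Y$.
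\end{Theorem}

The second step is the heart of the paper. It concerns arbitrary divisors, but only over the algebraic closure of a finite field.

\begin{Theorem}\label{eff}
Let $f:X\to Y$ be a fibration over $\Fp$ with $X_{\bar\eta}$ integral. Let $N$ be a $\Q$-Cartier divisor that is asymptotically generated over $Y$, for instance a nef one. Assume $\kappa(N_{\bar\eta})\ge0$ and $\nu(N_{\bar\eta})\le\kappa(N_{\bar\eta})+2$. Then every big $\Q$-Cartier divisor $H$ on $Y$ satisfies
$$\kappa(N+f^*H)=\dim Y+\kappa(N_{\bar\eta}).$$
\end{Theorem}

Theorem \ref{main} follows by spreading $f$ out over a variety defined over $\Fp$ and applying both theorems to the total space.

\begin{Remark}
Several ideas come from earlier work. Comparing a global Riemann--Roch formula with bounds for linear subsystems on a fiber is Xiao's method for fibered surfaces \cite{Xi}. The second coefficient in our formula was studied by Li \cite{Li}. Removing a twist from the base by Frobenius base change follows Patakfalvi \cite{Pa3}, who proved that $K_{X/Y}$ is pseudo-effective when $X_{\bar\eta}$ is integral and not uniruled. The differentiation in Section \ref{sec-orders} is modeled on \cite{EKL}. Jet determinants also drive the recent proof of nonvanishing in characteristic zero (see \cite{HJL}), where they serve a different purpose.
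\end{Remark}

When $\nu=\kappa+2$, the ground field in Theorem \ref{eff} really matters.

\begin{Example}\label{example}
Let $k$ be uncountable, $B$ a curve of genus two, $P\in\Pic^0(B)$ very general and $0\ne\xi\in H^1(B,P)$. No Frobenius iterate kills $\xi$, by \cite{Ra}. Nor does any finite cover, since a splitting on a Galois cover is unique and so descends. Hence the extension $0\to P\to \mathcal V_\xi\to\OO_B\to0$ has $H^0(\Sym^m\mathcal V_\xi)=0$ for $m>0$. On $B\times\PP^1$ consider the extension
$$0\to P\boxtimes\OO(1)\to\mathcal V\to\OO^{\oplus2}\to0$$
with class $\xi\otimes(u,v)$, where $u,v$ are the coordinates of $\PP^1$. Let $f:\PP(\mathcal V)\to\PP^1$ be the projection and $N=\OO_{\PP(\mathcal V)}(1)$. Then $N$ is nef. On each fiber $\mathcal V$ restricts to $\OO_B\oplus\mathcal V_\xi$, so $\kappa(N_{\bar\eta})=0$, $\nu(N_{\bar\eta})=2$ and $f_*N^m=\OO(-m)$. Thus $\kappa(N+f^*H)=-\infty$ if $\deg H<1$.
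\end{Example}

\section{Preliminaries}

An \emph{alteration} is a generically finite surjection from a normal projective variety. Smooth, generically \'etale alterations exist by \cite{dJ}. Iitaka dimensions are invariant under alterations, and $\kappa(L)\le\dim Y+\kappa(L_\eta)$ for a fibration (\cite[Chapter 10]{Ii}). The \emph{moving part} of a linear system is the base point free (\emph{free}) divisor on a model that resolves it. The letter $C$ denotes positive constants, and $m$ is taken sufficiently divisible whenever it multiplies a $\Q$-divisor.

\subsection{Nef divisors and numerical dimensions}
Intersection numbers of nef divisors are monotone for $\preceq$. We also need the following inequalities.

\begin{Lemma}\label{siu}
Let $M,N,A$ be nef divisors on a projective variety of dimension $n$.

(1) If $M^n>0$, then $N\preceq n\frac{M^{n-1}N}{M^n}M$.

(2) If $\Xi$ is a product of $n-e$ nef classes, then
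$$(M^e\Xi)(NA^{e-1}\Xi)\le e\,(M^{e-1}N\Xi)(MA^{e-1}\Xi).$$

(3) Fix a surjection $X\to S$ of projective varieties with $\dim S=s$, and ample divisors $A$ on $X$ and $H$ on $S$. There is a constant $C$ such that every nef $M\preceq A$ on a model of $X$ satisfies
$$M^{i+j}H^{s-j}A^l\le C\,M^iH^sA^l\qquad(0\le j\le s,\ \ i+s+l=\dim X).$$
\end{Lemma}
\begin{proof}
(1) is Siu's inequality \cite[Theorem 2.2.15]{La}. For (2), perturb the factors of $\Xi$ to be ample, apply (1) on a complete intersection, and multiply by $A^{e-1}$. For (3), apply (2) $j$ times with $N=H$.
\end{proof}

\begin{Lemma}\label{nu}
The numerical dimension is invariant under alterations and under extensions of $k$. For a fibration with $X_{\bar\eta}$ integral, $\nu(L)\le\dim Y+\nu(L_{\bar\eta})$.
\end{Lemma}
\begin{proof}
In the definition it suffices to use normalized moving parts of $|m(L+tA)|$, and these commute with field extensions. Let $M'\preceq L+tA$ be nef on a model of a fixed alteration. Pass to the normal closure of the function field. The sum $M$ of the conjugates of $M'$ descends to a nef $\Q$-divisor on a model of $X$, and $M'\preceq M\preceq C(L+tA)$. This gives invariance under alterations. The last claim follows from Lemma \ref{siu}(3) with $j=s$.
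\end{proof}

\subsection{Volumes}\label{sec-vol}
We use three results that hold in every characteristic.

\textbf{(V1)} (\cite[Sections 2--3]{LM}, \cite{KK}) Let $W_\bullet$ be a graded linear series containing an ample series on a variety of dimension $d$. Let $M_m$ be its moving parts and $\Delta$ its Okounkov body for some flag. Then $\dim W_m\le\#(m\Delta\cap\mathbb Z^d)$, and
$$\vol(W_\bullet):=\lim \frac{d!\dim W_m}{m^d}=\sup\frac{M_m^d}{m^d}=d!\vol(\Delta).$$
Note that a convex body of diameter $O(m)$ in $\R^d$ contains at most its volume plus $O(m^{d-1})$ lattice points.

\textbf{(V2)} (\cite{BFJ,Cu}) The volume is $C^1$ on the big cone of a projective $n$-fold. Its differential at $D$ is $n\gamma(D)$, where, for rational $D$, the curve class $\gamma(D)$ is the limit of $(M_m/m)^{n-1}$ for the moving parts of $|mD|$.

\textbf{(V3)} (\cite[Section 4]{LM}) Let $E$ be a prime Cartier divisor on a projective $n$-fold $X$. Let $\UU$ be the open cone of sums of an ample class and an effective divisor not containing $E$. For $D\in\UU$, let $\rho(D)$ be the volume of the series restricted to $E$, and let $a_0=\sup\{a\mid D-aE\text{ is big}\}$. Take a flag starting with $E$. For $0\le x<a_0$ we have $D-xE\in\UU$, and the slice of the Okounkov body of $D$ at $x$ has volume $\rho(D-xE)/(n-1)!$. Consequently
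\begin{equation}\label{slice}
\vol(D)-\vol(D-aE)=n\int_0^a\rho(D-xE)\,dx,\qquad \rho(D)=E\cdot\gamma(D).
\end{equation}

Define a curve class $\gamma_E(D)$ on $E$ as in (V2), using the moving parts of the restricted series. By the Khovanskii--Teissier inequalities, $\rho$ and the degrees of $\gamma_E$ against ample classes are powers of concave functions. So they are continuous on $\UU$.

\subsection{Derivatives along the fibers}\label{sec-hasse}
Let $g:X\to Z$ be a fibration whose generic fiber $V$ is geometrically integral over $K=k(Z)$. A separating transcendence basis of $k(X)/K$ defines $K$-linear Hasse derivatives $\partial^\alpha$ on $k(X)$.

\begin{Lemma}\label{hasse}
Fix a finitely generated group of Cartier divisors on $X$ and an ample divisor $A$. There is an effective divisor $\Theta\sim C_0A$, with $C_0\ge1$, such that
$$\partial^\alpha\OO_X(B+g^*R)\subseteq\OO_X(B+g^*R+|\alpha|\Theta)$$
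for all $\alpha$, all $B$ in the group, and all Cartier divisors $R$ on $Z$.
\end{Lemma}
\begin{proof}
The Taylor map $\phi\mapsto\sum\partial^\alpha\phi\,T^\alpha$ is a homomorphism of $K$-algebras. By Hensel's lemma, the poles of $\partial^\alpha\phi$ grow at most linearly in $|\alpha|$ for each fixed $\phi$. Apply this to generators of the rings of a finite affine cover, and to local equations $u$ of generators of the group. For $\Theta$ large, with local equation $\theta$, the Taylor map then sends $\OO_X$ into $\OO_X[[T/\theta]]$ and sends $u$ to $u$ times a unit of this ring.
\end{proof}

Let $\Omega$ be an algebraic closure of $k(X)$, and $x\in V(\Omega)$ the generic point. For a finite-dimensional $K$-subspace $W\subset k(X)$, let $\ord(W)$ be the largest multiplicity at $x$ of a nonzero element of $W\otimes_K\Omega$. Multiplying $W$ by a nonzero element of $k(X)$ does not change it. If $\phi_1,\dots,\phi_r$ is a basis of $W$, then some \emph{Wronskian}
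\begin{equation}\label{wr}
\det(\partial^{\alpha_l}\phi_i)_{l,i},\qquad|\alpha_l|\le\ord(W),
\end{equation}
is nonzero. A change of basis multiplies it by an element of $K^*$.

\subsection{A Hodge index theorem over $\Fp$}
The next lemma is the only place where the ground field matters. It is a form of the Lang--N\'eron theorem.

\begin{Lemma}\label{hodge}
Let $g:X\to Z$ be a surjection of normal projective varieties over $\Fp$, with $\dim Z=z\ge1$ and relative dimension $d\ge1$. Let $A$ and $H$ be ample on $X$ and $Z$. If an $\R$-Cartier divisor $B$ satisfies
$$B A^{d-1}H^z=0\quad\text{and}\quad B^2A^{d-1}H^{z-1}\ge0,$$
then $B$ is $\R$-linearly trivial on the generic fiber.
\end{Lemma}
\begin{proof}
The form $q(B,B')=BB'A^{d-1}H^{z-1}$ has one positive eigenvalue, and $q(H,H)=0<q(H,A)$. So $q$ is negative semi-definite on $H^\perp$, and $B$ lies in its radical there, which is a rational subspace. We may thus assume that $B$ is Cartier and both numbers vanish. After finite covers, we may assume that the generic fiber $V$ is geometrically integral and normal, and has a rational point.

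Take $H$ very ample. Let $\Gamma$ be the intersection of $z-1$ generic members of $|H|$, over an algebraically closed extension $k'$ of $\Fp$. Let $X_\Gamma$ be the normalization of its preimage. Choose $c\in\Q$ with $(B-cH)A^d=0$ on $X_\Gamma$. Then also $(B-cH)^2A^{d-1}=0$ on $X_\Gamma$. By the Hodge index theorem \cite[Theorem 9.6.3]{Kl}, a multiple of $B-cH$ lies in the abelian variety $\Pic^0(X_\Gamma)_{\rm red}$ over $k'$.

So a multiple of $B|_V$ is a point $b$ of $\Pic^0(V)_{\rm red}$ that, over $k'(\Gamma)$, comes from a constant point of a constant abelian variety. The multiples of $b$ therefore have bounded height over $k'(\Gamma)$. As $\Gamma$ is generic, this is the height defined by $H$-degrees of divisors on $Z$. All the multiples are defined over one field $\mathbb F_{p^a}(Z)$, over which there are only finitely many points of bounded height. Hence $b$ is torsion.
\end{proof}

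\subsection{Vertical divisors}

\begin{Lemma}\label{vertical}
Let $g:X_0\to Z$ be an equidimensional fibration with $Z$ smooth and geometrically integral generic fiber. Let $D_0$ be an effective Cartier divisor whose support contains $g^{-1}(\Gamma)$ for no prime divisor $\Gamma$. Then there are a model $X$ of $X_0$ with the same generic fiber, and an effective vertical Cartier divisor $E$ on $X$, with the following property. Given an effective ample divisor $A$, for $l\gg0$ the divisor $D=D_0+lE$ satisfies:

(1) the vertical components of $D$ lie in $E$;

(2) if $\frac12\le j\le1$, $0\le\epsilon\le1$, $c\ge0$, $R\in N^1(Z)_\R$ and $jD+\epsilon A+cE\succeq g^*R$, then $jD+\epsilon A\succeq g^*R$.
\end{Lemma}
\begin{proof}
Let $\Sigma$ be the reduced image of the vertical part of $D_0$. Let $X$ be the normalized blow-up of $\OO(-D_0)+\OO(-g^*\Sigma)$, and let $E$ be the divisor of this ideal. Then (1) holds.

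For (2), after a perturbation, consider a rational function $\phi$ and a divisor $R'$ on $Z$ such that $G=\Div\phi-g^*R'$ satisfies $G\ge-m(D_0+2A)$ outside $E$. It suffices to bound the poles of $G$ along $E$ by $Cm$, with $C$ independent of $\phi,R',m$. It is enough to bound the poles on $X_0$, since a bound by a Cartier divisor pulls back. Over each component $\Gamma$ of $\Sigma$, one fiber component is not in $D_0$, and there the bound holds.

To compare the components, take a smooth alteration with an ample divisor $A'$. Consider a connected component $\sum n_iF_i$ of its fiber over the generic point of $\Gamma$. It surjects onto the fiber of $X_0$. Put $b_i=\ord_{F_i}(\phi)/n_i$, and let $d$ be the relative dimension. The horizontal poles of $\phi$ are $O(m)$, so intersecting $\Div\phi$ with $F_h$ gives
$$\sum_i n_i(b_i-b_h)\,F_iF_hA'^{d-1}\le Cm\quad\text{for every }h.$$
The left sides, weighted by $n_h$, sum to zero, so each is $O(m)$. The kernel of the Laplacian of a connected graph consists of the constants. Hence $b_i-b_h=O(m)$, as required.
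\end{proof}

\section{Proof of Theorem \ref{pos}}

Extending the ground field, we assume in this section that $k$ is uncountable.

\subsection{Twisting by a vector bundle}

\begin{Definition}
Let $V$ be a normal projective variety of dimension $d\ge1$, with a very ample divisor $A$. Let $M_i$ be free divisors on models $V_i$, and let $m_i\to\infty$. We call $(M_i,m_i)$ \emph{tame} if $|Cm_iA-M_i|\neq\emptyset$ and the following holds. For each $\epsilon>0$ there are a free divisor $N$ on a model, defining a birational map, and integers $l_i\to\infty$, such that for $i\gg0$
$$|M_i-l_iN|\ne\emptyset\quad\text{and}\quad A\cdot\big(M_i^{d-1}-(l_iN)^{d-1}\big)\le\epsilon m_i^{d-1}.$$
\end{Definition}

If $(M_i,m_i)$ is tame, so is $(q_iM_i,q_im_i)$ for any positive integers $q_i$.

Here is the main example. In (V3) assume $E$ normal, and let $D_i$ be Cartier divisors with $D_i/m_i\to D\in\UU$. Then the moving parts $M_i$ of the restrictions of $|D_i|$ to $E$ are tame, and $(M_i/m_i)^{n-2}\to\gamma_E(D)$. Indeed, take a rational $D'$ close to $D$ with $D-D'$ ample. Let $N$ be the moving part of the restriction of $|m_0D'|$ for a large $m_0$, and put $l_i=\lfloor m_i/m_0\rfloor$. By Fujita vanishing $D_i-l_im_0D'$ is free for $i\gg0$, and the claims follow from the continuity of $\gamma_E$. In the same way, the moving parts of the complete systems $|D_i|$ are tame when $D$ is big.

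\begin{Lemma}\label{twist}
If $(M_i,m_i)$ is tame and $\EE$ is a vector bundle of rank $r$ on $V$, then
$$h^0(V_i,\EE(M_i))=r\,h^0(M_i)+\frac{c_1(\EE)\cdot M_i^{d-1}}{(d-1)!}+o(m_i^{d-1}).$$
\end{Lemma}
\begin{proof}
Drop the index $i$, and write $[B]=B\cdot M^{d-1}/(d-1)!$. Replace $A$ by a multiple such that $\EE(A)$ and $\EE^\vee(A)$ are generated by global sections and separate $1$-jets.

Fix a Cartier divisor $B$. For a constant $c$ we have $|M+B-(l-c)N|\ne\emptyset$. So the restriction of $H^0(M+B)$ to a very general member of $|A|$ is at least as large as that of $H^0((l-c)N)$. The latter has dimension at least $l^{d-1}(AN^{d-1}+o(1))/(d-1)!$. By tameness,
\begin{equation}\label{lower}
h^0(M+B)-h^0(M+B-A)\ge[A]-o(m^{d-1}).
\end{equation}

Next let $\mathcal Q$ be the cokernel of a very general map $\EE\to\OO(A)^r$ or $\OO(-A)^r\to\EE$. Its degeneracy divisor $S$ is reduced and contains the image of no exceptional divisor of any $V_i$. The pullback of $\mathcal Q$ to $V_i$ has projective dimension one. As $V_i$ is normal, its only associated points are the generic points of the strict transform $S_i$. Fix a generically injective map $\mathcal Q\to\OO_S(A')$ with $A'$ very ample. It induces an injection $H^0(V_i,\mathcal Q(M))\to H^0(S_i,M+A')$. On each component of $S$, for a fixed flag, the Okounkov body of $M+A'$ has diameter $O(m)$. So (V1) gives
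\begin{equation}\label{upper}
h^0(V_i,\mathcal Q(M))\le[S]+o(m^{d-1}).
\end{equation}
Up to $o(m^{d-1})$, the two maps now give
$$r\,h^0(M+A)-[rA-c_1(\EE)]\le h^0(\EE(M))\le r\,h^0(M-A)+[rA+c_1(\EE)].$$
Apply \eqref{lower} with $B=A$ and with $B=0$.
\end{proof}

\subsection{The second term of Riemann--Roch}
Let $\Fr$ be the absolute Frobenius of a smooth variety of dimension $d$. Duality gives $(\Fr_*\OO)^\vee=\Fr_*\omega\otimes\omega^{-1}$, and $c_1(\Fr_*\omega)=c_1(\Fr_*\OO)+p^{d-1}K$. Hence
$$c_1(\Fr_*\OO)\sim_\Q\tfrac12p^{d-1}(p-1)K.$$

\begin{Proposition}\label{rr}
(1) If $V$ is smooth of dimension $d$ and $(M_i,m_i)$ is tame, then
$$h^0(M_i)\le\frac{M_i^d}{d!}-\frac{K_V\cdot M_i^{d-1}}{2(d-1)!}+o(m_i^{d-1}).$$

(2) Let $X$ be a normal projective $n$-fold. There are a model $X'$, isomorphic to $X$ over the smooth locus, and a $\Q$-Cartier divisor $K'$ on $X'$ with pushforward $K_X$, such that every big $\Q$-Cartier divisor $D$ on $X$ satisfies
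$$h^0(mD)=\frac{\vol(D)}{n!}m^n-\frac{K'\cdot\gamma(D)}{2(n-1)!}m^{n-1}+o(m^{n-1}).$$
Here $\gamma(D)$ is computed on $X'$.
\end{Proposition}
\begin{proof}
(1) The pullback of $\Fr_*\OO_V$ injects into $\Fr_*\OO_{V_i}$. So Lemma \ref{twist} gives, for $M=p^eM_i$,
$$h^0(pM)\ge p^dh^0(M)+\frac{p^{d-1}(p-1)}{2(d-1)!}K_V\cdot M^{d-1}-o\big((p^em_i)^{d-1}\big).$$
The error is uniform in $e$, since every sequence $(p^{e_i}M_i,p^{e_i}m_i)$ is tame. Divide by $p^{(e+1)d}$ and sum over $e\ge0$. We conclude because $p^{-ed}h^0(p^eM_i)\to M_i^d/d!$ and $\frac{p-1}{p}\sum p^{-e}=1$.

(2) Choose a very ample $A$ and an embedding $\Fr_*\OO_X\subset\OO(A)^s$ that is a subbundle on the smooth locus. On a suitable $X'$ it extends to a subbundle $\EE$. Define $K'$ by $c_1(\EE)\sim_\Q\frac12p^{n-1}(p-1)K'$. Let $M_m$ be the moving part of $|mD+A|$, on a model of $X'$. Since $\Fr_*\OO_X$ is reflexive and $A$ is free,
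$$h^0(pmD)=h^0(\EE(M_m-A)),\qquad h^0(mD)=h^0(M_m-A).$$
By Lemma \ref{twist}, applied to $\EE(-A)$ and to $\OO(-A)$,
$$h^0(pmD)=p^nh^0(mD)+\frac{c_1(\EE)\cdot\gamma(D)}{(n-1)!}m^{n-1}+o(m^{n-1}).$$
Now sum as in (1).
\end{proof}

\subsection{Extension from a fiber}

\begin{Proposition}\label{ext}
Let $f:X\to Y$ be as in Theorem \ref{pos}, with $b=\dim Y$, and let $H$ be very ample on $Y$. Let $\KK_0$ be a Cartier divisor with $\KK_0-K_X$ effective and vertical. Then $B=\KK_0+(b+2)H$ is pseudo-effective and asymptotically generated over $Y$.
\end{Proposition}
\begin{proof}
Let $n=\dim X$. Let $\tilde X$ be the blow-up of a very general fiber $X_y$, with exceptional divisor $E=X_y\times\PP^{b-1}$; for $b=1$ this is just $X_y$. The divisor $N=H-E$ is free, and $B|_E=K_E+bN|_E=K_{X_y}$ is pseudo-effective.

Take $X'$ and $K'$ for $\tilde X$ from Proposition \ref{rr}(2). We may assume that the preimage of the singular locus in $X'$ supports a Cartier divisor. Then
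\begin{equation}\label{decomp}
B-2H\sim_\Q K'+E+bN+\Delta-E',
\end{equation}
where $\Delta$ and $E'$ are effective $\Q$-Cartier divisors not containing $E$, and $E'$ is exceptional over $\tilde X$. By (V2), $E'\cdot\gamma(D)=0$ for every big $D$ on $\tilde X$. We use the notation of (V3) for $E\subset\tilde X$.

\textbf{Step 1:} Let $D\in\UU$, $0<a<a_0$ and $\Lambda=\gamma(D)-\gamma(D-aE)$. We show that
\begin{equation}\label{key}
B\cdot\Lambda\ \ge\ (B-2H)\cdot\Lambda\ \ge\ (n-1)\int_0^aB\cdot\gamma_E(D-xE)\,dx\ \ge\ 0.
\end{equation}
By continuity we may take $D$ and $a$ rational. Filter by the order of vanishing along $E$, and apply Proposition \ref{rr}(1) on $E$. The error is uniform, since the restricted systems are tame along every sequence with $j/m$ convergent in $[0,a]$. So $h^0(mD)-h^0(m(D-aE))$ is at most
$$\sum_{j=0}^{ma-1}\Big(\frac{m^{n-1}}{(n-1)!}\rho(D-\tfrac jmE)-\frac{m^{n-2}}{2(n-2)!}K_E\cdot\gamma_E(D-\tfrac jmE)\Big)+o(m^{n-1}).$$
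Along the segment, the derivative of $\rho$ has bounded variation. So the trapezoid rule and \eqref{slice} give
$$\sum_{j=0}^{ma-1}\rho(D-\tfrac jmE)=m\int_0^a\rho(D-xE)\,dx+\tfrac12E\cdot\Lambda+o(1).$$
Compare with Proposition \ref{rr}(2). The terms of order $m^n$ cancel, and the next terms give
$$(K'+E)\cdot\Lambda\ge(n-1)\int_0^aK_E\cdot\gamma_E(D-xE)\,dx.$$
Moreover, \eqref{slice} shows that every $\Q$-Cartier divisor $G$ on $X'$ satisfies
\begin{equation}\label{deriv}
G\cdot\Lambda=\frac{d}{ds}\Big|_{s=0}\int_0^a\rho(D+sG-xE)\,dx.
\end{equation}
Hence $\Delta\cdot\Lambda\ge0$ and $H\cdot\Lambda\ge0$. Adding the free divisor $sN$ to the moving parts gives $N\cdot\Lambda\ge(n-1)\int_0^aN\cdot\gamma_E(D-xE)\,dx$. Now \eqref{key} follows from \eqref{decomp}.

\textbf{Step 2:} We show that $B\cdot\gamma(D)\ge0$ for $D\in\UU$. For $0\le x<a_0$,
$$\rho(D-xE)=E\cdot\gamma(D-xE)\le H\cdot\gamma(D-xE)\le H\cdot\gamma(D).$$
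Count lattice points in the slices of the Okounkov body of $D$ over $[a,a_0]$. A sum of a unimodal function over consecutive integers is at most its integral plus its maximum. Therefore
$$h^0(m(D-aE))\le\frac{\vol(D-aE)}{n!}m^n+\frac{H\cdot\gamma(D)+C(a_0-a)+o(1)}{(n-1)!}m^{n-1}.$$
Proposition \ref{rr}(2) gives $K'\cdot\gamma(D-aE)\ge-2H\cdot\gamma(D)-2C(a_0-a)$. By \eqref{decomp}, the same bound holds with $B-2H$ in place of $K'$. Add $(B-2H)\cdot\Lambda\ge0$ and let $a\to a_0$.

\textbf{Step 3:} Let $A$ be an ample $\Q$-divisor on $X$. Choose a rational $\epsilon>0$ with $A_1=A-\epsilon E$ ample on $\tilde X$. Put
$$D_u=A_1+uB,\qquad\rho(u)=\rho(D_u),\qquad v(u)=\vol(D_u|_E).$$
Let $[0,u_1)$ be the maximal interval on which $D_u\in\UU$. There $\rho\le v$, with equality for small $u$. Integrate \eqref{key} in $u$ using \eqref{deriv}, divide by $a$, and let $a\to0$. This gives, almost everywhere,
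$$\frac{u\rho'(u)}{n-1}\ge(D_u-A_1)\cdot\gamma_E(D_u)\ge\rho(u)-A_1\cdot\gamma(D_u|_E).$$
On the other hand, (V2) on $E$ gives
$$\frac{uv'(u)}{n-1}=v(u)-A_1\cdot\gamma(D_u|_E).$$
So the locally Lipschitz function $v-\rho$ satisfies $(v-\rho)'\le(n-1)(v-\rho)/u$. By Gronwall's lemma, $\rho=v$ on $[0,u_1)$.

Suppose $u_1<\infty$. By Step 2, $\vol(D_u)$ is non-decreasing, so $D_{u_1}$ is big. Also $E\cdot\gamma(D_{u_1})=v(u_1)>0$. For small $\epsilon'>0$, the class $D'=D_{u_1}-\epsilon'A_1$ is then big with $E\cdot\gamma(D')>0$. So $D'$ has effective representatives with arbitrarily small coefficient along $E$. Absorbing this multiple of $E$ into $\epsilon'A_1$ gives $D_{u_1}\in\UU$, a contradiction.

Thus $u_1=\infty$. In particular $A+B$ is big and $\rho(1)=v(1)$. Let $\mathcal W_m\subseteq f_*\OO_X(m(A+B))$ be the subsheaf generated by global sections. It is a subbundle near the very general point $y$. So the restriction of $H^0(mD_1)$ to $E$ lies in
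$$H^0(\PP^{b-1},\OO(\epsilon m))\otimes(\mathcal W_m\otimes k(y)).$$
Hence $\rho(1)=v(1)$ forces $\mathcal W_m$ to have corank $o(m^{n-b})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $f_e:X_e\to Y$ be the normalized base change of $f$ by $\Fr^e$, and let $\pi:X_e\to X$ be the projection. By flat base change, $\pi^*K_{X/Y}-K_{X_e/Y}$ is the conductor, which is effective and vertical. Put $H_1=K_Y+(b+2)H$. By Proposition \ref{ext}, the divisor
$$\pi^*\KK+f_e^*H_1\sim_\Q\pi^*(\KK+p^{-e}f^*H_1)$$
is pseudo-effective and asymptotically generated over $Y$.

Given an ample $\Q$-divisor $A$, choose $e$ with $A-p^{-e}f^*H_1$ ample. Then $\KK+A$ is big, and the series $W_{f_e}(m\pi^*(\KK+A))$ has full volume on the fiber. The $p^e$-th powers of sections on $X_e$ are sections on $X$, and taking these powers multiplies the moving part by $p^e$. By (V1), the series $W_f(m(\KK+A))$ has full volume as well.
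\end{proof}

\section{Proof of Theorem \ref{eff}}

\begin{Notation}\label{notation}
Let $g:X\to Z$ be a fibration with geometrically integral generic fiber $V$. Put $K=k(Z)$, $d=\dim V$, $z=\dim Z$ and $n=d+z$. Fix effective very ample divisors $A$ on $X$ and $H_Z$ on $Z$. Let $L$ be a Cartier divisor with $H_Z\preceq CL$. For rational $t>0$ put
$$\tau(t)=\sup_m\frac1m\ord\big(W_g(m(L+tA))\big).$$
This function is non-decreasing in $t$.
\end{Notation}

\subsection{Large vanishing orders give a larger base}\label{sec-orders}

\begin{Proposition}\label{larger}
If $\lim_{t\to0}\tau(t)>0$, then some alteration of $X$ surjects onto a projective variety $S$ with $\dim S>z$, such that $H_S\preceq CL$ for an ample divisor $H_S$ on $S$.
\end{Proposition}
\begin{proof}
Let $x\in V(\Omega)$ be the generic point, and fix $0<c<\lim\tau(t)$. For rational $0<t<c$, let $\mathcal S_t$ be the set of sections in $W_g(m(L+tA))\otimes\Omega$, for all $m$, with multiplicity at least $m(c-t)$ at $x$. Their common zero set is a proper closed subset of $V_\Omega$. It contains $x$, and it grows as $t$ decreases. Among the components through $x$ of all these sets, choose one of maximal dimension, say $T$, occurring for $t_0$. Then $e=\dim T<d$, and $T$ is a component for every $t\le t_0$.

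Let $t\le t_0/2$ and $\sigma=t_0/(2C_0)$, with $C_0$ from Lemma \ref{hasse}. Take $s\in\mathcal S_t$ of degree $m$, and $|\alpha|\le\sigma m$. After multiplication by a section of a multiple of $A$ that is nonzero at $x$, the derivative $\partial^\alpha s$ lies in $\mathcal S_{t_0}$. So it vanishes on $T$. Thus $s$ has multiplicity at least $\sigma m$ along $T$.

Let $mM$ be the moving part of $|m(L+tA)|$. Take $m$ so divisible that $M^n\ge\frac12\vol(L+tA)$, and that $T$ is a component of the common zero set of $d-e$ sections of degree $m$ in $\mathcal S_t$. Since $x\in T$, the variety $T$ is not in the base locus of $|m(L+tA)|$. B\'ezout's inequality for the free divisor $mM$ (\cite[Chapter 12]{Fu}) gives
$$\sigma^{d-e}\,M^e\cdot T\le M^d\cdot V\le(M+H_Z)^n\le C\vol(L+tA)\le 2CM^n,$$
with $C$ independent of $t$.

Spread $T$ out to a flat family of subvarieties of $X$. It dominates $X$ because $x\in T$. Cut the parameter space by general hyperplanes and compactify. This gives an alteration $X'\to X$ and a surjection $X'\to S$ with $\dim S=n-e>z$, whose general fibers are made of components of specializations of $T$. Isolated intersection points outside the base locus persist under generization, so $M^eH_S^{n-e}\le C\,M^e\cdot T$. By Lemma \ref{siu}(3), on $X'$ we obtain
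$$M^{n-1}H_S\le CM^eH_S^{n-e}\le C'M^n.$$
Lemma \ref{siu}(1) gives $H_S\preceq nC'(L+tA)$. Let $t\to0$.
\end{proof}

\subsection{The Wronskian estimate}
In addition to Notation \ref{notation}, assume now that:
\begin{itemize}
\item $k=\Fp$, $Z$ is smooth, and $\lim_{t\to0}\tau(t)=0$;
\item $D$ and $E$ are effective Cartier divisors, with $E$ vertical, satisfying (1) and (2) of Lemma \ref{vertical};
\item $\kappa(D|_V)=0$ and $D\preceq CL$.
\end{itemize}
Fix a linear form $\beta$ on $N^1(Z)_\R$ that is positive on nonzero pseudo-effective classes. Define
$$\lambda(\epsilon)=\sup\{\beta(R)\mid g^*R\preceq D+\epsilon A\},\qquad\lambda=\lambda(0)\ge0.$$
If $g^*R\preceq D+A$, then $g_*((D+A)A^d)-(A^d\cdot V)R$ is pseudo-effective. So these classes $R$ form a compact set once $\beta(R)$ is bounded below. Hence the suprema are attained, and $\lambda(\epsilon)\to\lambda$ as $\epsilon\to0$.

For rational $0<\epsilon<1$ and $\mu\in\R$, let $G^\epsilon_m(\mu)\subset k(X)$ be the $K$-span of the spaces
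$$H^0\big(X,m(D+\epsilon A)-g^*R\big),\qquad R\text{ a divisor on }Z\text{ with }\beta(R)\ge m\mu.$$
Then $G^\epsilon_m(\mu)\,G^\epsilon_{m'}(\mu')\subseteq G^\epsilon_{m+m'}\big(\frac{m\mu+m'\mu'}{m+m'}\big)$. Call $\delta\ge0$ \emph{admissible} if for every $\epsilon$ there is an $m$ such that
$$G^\epsilon_m(\delta)\cap H^0(V,m\epsilon A)\ne0.$$
The constant function shows that $0$ is admissible. If $\delta$ is admissible, then $\delta\le\lambda$, and every number in $[0,\delta]$ is admissible.

\begin{Theorem}\label{wronskian}
If $\delta<\lambda$ is admissible, then
$$1+\frac{\lambda}{\lambda-\delta}\le\nu(L)-z.$$
In particular, $\lambda=0$ if $\nu(L)\le z+1$, and no $\delta>0$ is admissible if $\nu(L)\le z+2$.
\end{Theorem}
\begin{proof}
For $0\le s\le1$, let $mM^\epsilon_m(s)$ be the moving part of $G^\epsilon_m(\lambda-s)$ on $V$. This space is nonzero for divisible $m$. Put
$$\psi_i(s)=\lim_{\epsilon\to0}\lim_m\ M^\epsilon_m(s)^i\cdot A^{d-i}.$$
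Both limits are monotone, the inner one for divisibility, and $\psi_i$ is non-decreasing in $s$. Let $e$ be the largest index with $\psi_e(1)>0$. We bound $\psi_e$ near $s=0$ from below and from above.

\textbf{Step 1:} We show that $e\le\nu(L)-z$. For the divisors $R$ that contribute to $G_m^\epsilon(\lambda-1)$, the classes $R/m$ are bounded. So $R+CmH_Z$ is free by Fujita vanishing. Also $D+CH_Z\preceq C_1L$ for an integer $C_1$. Hence, after multiplication by one nonzero rational function,
\begin{equation}\label{incl}
G^\epsilon_m(\lambda-1)\subseteq W_g(m(C_1L+2\epsilon A)).
\end{equation}
Let $M$ be the normalized moving part of $|m(C_1L+2\epsilon A)|$. Then
$$M^iA^{d-i}\cdot V\le(M+H_Z)^{i+z}A^{d-i},\qquad M+H_Z\preceq CL+2\epsilon A.$$
If $i+z>\nu(L)$, these numbers tend to zero with $\epsilon$.

\textbf{Step 2:} We show that $\psi_1(0)>0$. Choose $R_0$ with $\beta(R_0)=\lambda$ and $P=D-g^*R_0$ pseudo-effective. Choose $\Q$-divisors $R_\epsilon\to R_0$ with $\beta(R_\epsilon)\ge\lambda$, such that $P_\epsilon=D+\epsilon A-g^*R_\epsilon$ has $P_\epsilon-P$ ample.

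Let $\pi:X'\to X$ be a smooth alteration, and let $A'$ be ample on $X'$. We use Nakayama's decomposition $\pi^*P=M+N$ (\cite[III.1]{Na}; see \cite{Mu} for characteristic $p$). Here $N$ is an effective $\R$-divisor. The class of $M$ is the limit, as $m\to\infty$ and then $\epsilon\to0$, of the pushforwards to $X'$ of the normalized moving parts $M'$ of $|m\pi^*P_\epsilon|$.

Suppose $\psi_1(0)=0$. Norms of sections of $m\pi^*P_\epsilon$ lie in $G^\epsilon_{m\deg\pi}(\lambda)$. So $M'A^{d-1}H_Z^z\to0$. As $M'$ is nef and $A'\preceq CA$, we get $MA'^{d-1}H_Z^z=0$. Also $M^2A'^{d-1}H_Z^{z-1}\ge0$, because $M$ is a limit of systems without fixed divisors. Thus Lemma \ref{hodge} applies to $\pi^*D-N=M+g^*R_0$, and shows that $N\sim_\R\pi^*D$ on the generic fiber.

If these two divisors differed on the generic fiber, rational approximation would give a second effective $\Q$-divisor there, $\Q$-linearly equivalent to $\pi^*D$. This contradicts $\kappa(D|_V)=0$. So $N$ and $\pi^*D$ have the same horizontal part, and the vertical part of $\pi^*D$ is $\succeq g^*R_0$. Pushing forward gives $cE\succeq g^*R_0$ for some $c$. By Lemma \ref{vertical}(2), $D\succeq2g^*R_0$. Hence $2\lambda\le\lambda$, contrary to $\lambda>\delta\ge0$.

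\textbf{Step 3:} The lower bound. By Step 2, $e\ge1$. For rational $s$, multiplicativity gives
$$M^\epsilon_m(s)\succeq(1-s)M_0+sM_1,\qquad M_0=M^\epsilon_{(1-s)m}(0),\quad M_1=M^\epsilon_{sm}(1).$$
By Lemma \ref{siu}(2), the limit of $M_0M_1^{e-1}A^{d-e}$ is at least $\psi_e(1)\psi_1(0)/(e\psi_1(1))$, which is positive. So there is a $c>0$ with
\begin{equation}\label{below}
\psi_e(s)\ge c\,s^{e-1}\qquad(0<s\le\tfrac12).
\end{equation}

\textbf{Step 4:} The Wronskian. Fix $0<s\le\frac12$ with $x_0:=s/(\lambda-\delta)\le\frac12$. For small rational $t,\epsilon>0$, consider the graded linear series
$$W_m(s')=G^\epsilon_m(\lambda-s')\cdot H^0(X,mtA),\qquad0\le s'\le s,$$
and let $w(s')$ be its volume on $V$. By (V1),
\begin{equation}\label{limit}
\lim_{t\to0}\ \lim_{\epsilon\to0}\ t^{e-d}w(s')=\tbinom de\,\psi_e(s').
\end{equation}
By \eqref{incl} and the assumption on $\tau$, we have $\ord(W_m(s))\le\tau'm$, where $\tau'\to0$ as $t,\epsilon\to0$. Put $r=\dim_KW_m(s)$. We compute a nonzero Wronskian \eqref{wr} of $W_m(s)$ in two bases. Below, $o(1)$ refers to $m\to\infty$ followed by refinement of a finite rational partition.

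The first basis is adapted to the subspaces $W_m(s')$, and is chosen among their given generators. It consists of sections
$$\phi_i\in H^0\big(X,m(D+(\epsilon+t)A)-g^*R_i\big).$$
Summation by parts shows that $\bar R=\frac1{rm}\sum R_i$ satisfies
\begin{equation}\label{first}
\beta(\bar R)\ge\lambda-s+\frac1{w(s)}\int_0^sw-o(1).
\end{equation}

For the second basis, take $0\ne a\in G^\epsilon_{m_0}(\delta)\cap H^0(V,m_0\epsilon A)$. For rational $0\le x\le x_0$, put $s'=s-(\lambda-\delta)x$. Then $x\delta+(1-x)(\lambda-s')\ge\lambda-s$, so
$$a^{xm/m_0}\,W_{(1-x)m}(s')\subseteq W_m(s)\cap H^0\big(V,m((1-x)D+(\epsilon+t)A)\big).$$
Hence $W_m(s)$ has a basis $\phi_i'\in H^0\big(V,m((1-x_i)D+(\epsilon+t)A)\big)$ with $0\le x_i\le x_0$, such that the mean $\bar x$ of the $x_i$ satisfies
\begin{equation}\label{second}
\bar x\ge\frac{(1-x_0)^d}{\lambda-\delta}\cdot\frac1{w(s)}\int_0^sw-o(1).
\end{equation}

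Let $\Phi$ be the Wronskian of the first basis. By Lemma \ref{hasse}, the $\Q$-divisor
$$\tfrac1{rm}\Div\Phi+D+(\epsilon+t)A+\tau'\Theta-g^*\bar R$$
is effective; we take $\tau'$ rational. The Wronskian of the second basis differs from $\Phi$ by an element of $K^*$. So on $V$ this divisor is at least $\bar xD$. Put $\epsilon'=\epsilon+t+C_0\tau'$. By both parts of Lemma \ref{vertical},
$$g^*\bar R\preceq(1-\bar x)D+\epsilon'A,\qquad\text{and so}\qquad\beta(\bar R)\le(1-\bar x)\lambda(2\epsilon').$$
Insert \eqref{first} and \eqref{second}, then let $\epsilon\to0$ and $t\to0$. With $I(s)=\int_0^s\psi_e$, equation \eqref{limit} yields
\begin{equation}\label{ode}
\Big(1+(1-x_0)^d\frac{\lambda}{\lambda-\delta}\Big)I(s)\le s\,\psi_e(s).
\end{equation}

\textbf{Step 5:} Let $\theta<1+\lambda/(\lambda-\delta)$. By \eqref{ode}, $\theta I(s)\le sI'(s)$ for almost all small $s$. So $I(s)/s^\theta$ is non-decreasing near $0$, and $I(s)=O(s^\theta)$. On the other hand, \eqref{below} gives $I(s)\ge cs^e/e$. Hence $\theta\le e\le\nu(L)-z$.
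\end{proof}

\subsection{End of the proof}
We may assume that $H$ is ample. Put $L=N+H$ and $\kappa=\kappa(N_{\bar\eta})$. Only the inequality $\kappa(L)\ge\dim Y+\kappa$ needs proof.

\textbf{Step 1:} We use asymptotic generation. Fix $0\ne\omega\in H^0(X_\eta,m_0N)$, and let $A_0$ be any ample $\Q$-divisor. The space $\omega^{m/m_0}H^0(X_\eta,mA_0)$ has dimension of order $m^{\dim X_\eta}$, so it meets $W_f(m(N+A_0))$. That is,
\begin{equation}\label{meet}
a\,\omega^{m/m_0}\in W_f(m(N+A_0))\quad\text{for some }m\text{ and some }0\ne a\in H^0(X_\eta,mA_0).
\end{equation}
In particular $N$ is pseudo-effective, and $H\preceq L$.

\textbf{Step 2:} We choose a new base. On a model of $X$, the relative Iitaka map is a surjection onto a projective $Y$-variety $Z_0$ of dimension $\dim Y+\kappa$. For suitable $m_1$ and $C$, the divisor $m_1L+CH$ is linearly equivalent to an ample divisor from $Z_0$ plus an effective divisor.

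Consider all surjections $g$ from alterations of $X$ onto projective varieties $Z$, such that $H_Z\preceq CL$ for an ample $H_Z$ and some $C$. The variety $Z_0$ is one of these. Choose one with $z=\dim Z$ maximal. Replacing $Z$ by the image in $Z\times Z_0$, we may assume that $Z$ maps to $Z_0$. If $z=\dim X$, then $L$ is big and we are done.

Otherwise extend $k(Z)$, flatten, alter $Z$ and normalize. This reduces us to an equidimensional fibration $g:X\to Z$ with $Z$ smooth and geometrically integral generic fiber $V$. The section $\omega$ gives $\kappa(L|_V)\ge0$. Equality holds, since otherwise the relative Iitaka map over $Z$ would contradict maximality. After multiplying $N$ and $H$ by a positive integer, we can write
$$L\sim D_0+g^*Q,$$
with $D_0$ as in Lemma \ref{vertical}. Then $g_*\OO(mD_0)=\OO_Z$ for all $m\ge0$. It suffices to prove that $Q$ is big.

Pass to the model and the divisor $D=D_0+lE$ of Lemma \ref{vertical}. As $E$ is vertical, $D\preceq CL$. By maximality and Proposition \ref{larger}, $\lim\tau(t)=0$. So Theorem \ref{wronskian} applies for every $\beta$. By Lemma \ref{nu},
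$$\nu(L)\le\dim Y+\kappa+2=\dim Z_0+2.$$

\textbf{Step 3:} Suppose $z>\dim Z_0$. Then $\nu(L)\le z+1$, so $\lambda=0$ for every $\beta$. For some $c>0$ we have $cH_Z\preceq L$, hence $g^*(cH_Z-Q)\preceq D$. Thus $\beta(Q-cH_Z)\ge0$ for every $\beta$. So $Q\succeq cH_Z$, and $Q$ is big.

Suppose $z=\dim Z_0$. We have $N\sim D_0+g^*(Q-H)$, and $\omega|_V$ is the section defining $m_0D|_V$, up to $K^*$. Given $\epsilon$, choose $A_0$ so small that $\epsilon A-A_0$ is big on the present $X$. Multiplying \eqref{meet}, or a power of it, by a section of $m(\epsilon A-A_0)$ gives a nonzero element of
$$G^\epsilon_m\big(\beta(H-Q)\big)\cap H^0(V,m\epsilon A).$$
Since $\nu(L)\le z+2$, no positive number is admissible. So $\beta(H-Q)\le0$ for every $\beta$, that is, $H\preceq Q$. By the construction of $Z_0$ we have $\kappa(m_1L+CH)\ge z$, so $m_1Q+CH$ is big. Therefore $Q$ is big. \qed

\section{Subadditivity of Kodaira dimensions}

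\subsection{Proof of Theorem \ref{main}}
\textbf{Step 1:} We pass to $\Fp$. Spread $f$ and $H$ out to $\mathcal X\to\mathcal Y\to S$. Here $S$ is a smooth affine variety over $\Fp$ with $\Fp(S)\subseteq k$, and $\mathcal X,\mathcal Y$ are smooth and projective over $S$. We may assume that $F$ and its birational identification with the fiber are defined over a finite separable extension $K'$ of $\Fp(\mathcal Y)^{1/p^e}$, for some $e$.

Choose normal projective compactifications $\bar{\mathcal X}\to\bar{\mathcal Y}\to\bar S$, such that $\bar S\setminus S$ supports an ample divisor and $H$ extends to a $\Q$-Cartier divisor. Adding a multiple of the boundary, we make this extension big. Let $Y'\to\bar{\mathcal Y}$ be a smooth alteration whose function field is a separable extension of $K'$. Let $X_1$ be the normalized main component of $\bar{\mathcal X}\times_{\bar{\mathcal Y}}Y'$.

\textbf{Step 2:} We produce sections on $X_1$. Take a normal projective variety $X_2$ over $Y'$ that is birational to $X_1$ and has generic fiber $F$. Blowing up vertical centers, we arrange that every vertical prime divisor of $X_1$ appears on $X_2$.

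Next blow up over the singular locus of $X_2$, so that $\OO(K_{X_2/Y'})$ becomes invertible and the preimage of the singular locus becomes a Cartier divisor. Add a large multiple of this divisor to the invertible sheaf. We get a model $X_3$ and a Cartier divisor $\KK$ with pushforward $K_{X_2/Y'}$, such that $\KK-K_{X_3/Y'}$ is effective and vertical. By Theorems \ref{pos} and \ref{eff},
$$\kappa(X_3,\KK+H)=\dim Y'+\kappa(F)=\dim S+\dim Y+\kappa(F).$$
View a section of $m(\KK+H)$ as a twisted pluricanonical form. It is regular along the vertical prime divisors of $X_1$ by the choice of $X_2$. It is regular along the horizontal ones because $F$ is smooth and projective. So it is a section of $m(K_{X_1/Y'}+H)$.

\textbf{Step 3:} We claim that $K_{X_1/Y'}\le K_{\mathcal X/\mathcal Y}$ along every prime divisor of $X_1$ that dominates a prime divisor of $\mathcal X$. Let $\mathcal X_e\to\mathcal Y^e$ be the normalized base change by $\Fr^e:\mathcal Y^e\to\mathcal Y$. The conductor gives $K_{\mathcal X_e/\mathcal Y^e}\le K_{\mathcal X/\mathcal Y}$.

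Let $O$ be the local ring of a prime divisor of $\mathcal X_e$. Let $O'$ be the finite $O$-algebra of the main component of $\operatorname{Spec}O\times_{\mathcal Y^e}Y'$, where $Y'$ is restricted over $S$. The module $\Omega_{O'/O}$ is a quotient of the pullback of $\Omega_{Y'/\mathcal Y^e}$. So the Jacobian of $Y'\to\mathcal Y^e$ lies in the K\"ahler different of $O'/O$, and hence in its Dedekind different (\cite[\S10]{Ku}). Normalizing $O'$ only shrinks the complementary module. Thus $K_{X_1/\mathcal X_e}\le K_{Y'/\mathcal Y^e}$ over $O$, which proves the claim.

The sections of Step 2 are therefore sections of multiples of $K_{\mathcal X/\mathcal Y}+H$ on the normalization of $\mathcal X$ in $\Fp(X_1)$. Their ratios have transcendence degree at least $\dim Y+\kappa(F)$ over $\Fp(S)$. Iitaka dimensions are unchanged by finite covers and field extensions. Hence $\kappa(K_{X/Y}+f^*H)\ge\dim Y+\kappa(F)$. For the last assertion take $H=K_Y$. \qed

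\subsection{Proof of Corollary \ref{cor}}
There is nothing to prove if $\kappa(F)=-\infty$. If $F$ is of general type, then $\nu(F)=\kappa(F)$. Otherwise $\nu(F)\le\dim F-1\le\kappa(F)+2$. In both cases Theorem \ref{main} applies. \qed

\subsection{Remarks on the proof}\label{remarks}
The bound on $\nu-\kappa$ enters only when Theorem \ref{wronskian} is applied. If $e=\nu(L)-z\ge3$, that theorem still gives $\delta\le\frac{e-2}{e-1}\lambda$, but it no longer forces $\delta=0$. To go further by this method, one would need to show that the extremal class $D-g^*R_0$ is effective, which is a nonvanishing problem. Section 4 uses no property of the canonical divisor except \eqref{meet}, so its other properties remain available for this purpose.

The twist by $H$ can be made arbitrarily small, but we cannot remove it. This is why the base has to be of general type.

\end{document}
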